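\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wt}{\operatorname{wt}}
\allowdisplaybreaks

\title{The Secrecy Capacity of Group Testing\\ with Polynomially Many Defectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of identifying $k=\lceil n^\theta\rceil$ defective items among $n$ by pooled tests, when an eavesdropper sees each test outcome with probability $\delta$ and must learn almost nothing about the defective set. Cohen, Cohen and Gurewitz found the capacity of this problem for constant $k$. We determine it for every $\theta\in(0,1)$ and $\delta\in[0,1)$. With non-adaptive tests, the secrecy capacity is $\min\{1-\delta,\frac{1-\theta}{\theta}\ln 2\}$ bits per test. In particular, once $\theta$ is large enough, secrecy costs nothing to first order. With private feedback of any rate $R_F>0$, the capacity is $\min\{1-\delta+R_F,1\}$. We also find the capacity with a shared key. Our schemes run in polynomial time and are semantically secure, and the results hold for every symmetric eavesdropper channel of capacity $\delta$.
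\end{abstract}

\section{Introduction}
In group testing \cite{dorfman,ajs}, a population of $n$ items contains an unknown set $W$ of $k$ defective items. A \emph{mixer} combines samples of the items into pools, and a pool tests positive exactly when it contains a defective item. A decoder, Bob, collects the outcomes and tries to identify $W$. If $k$ is much smaller than $n$, then well-chosen pools let him do so with far fewer than $n$ tests.

The status of an item, such as a patient, is often confidential. Suppose that an eavesdropper, Eve, obtains a fraction $\delta$ of the outcomes. If she knows the pools, then a single negative outcome tells her the status of every item in that pool. The usual remedy would be to protect $W$ with a wiretap code \cite{wyner}. But the mixer does not know $W$, and without feedback it does not know the outcomes either. It cannot even apply a one-time pad, because in general no pool computes the negation of another pool's outcome. All it can do is choose the pools at random.

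Cohen, Cohen and Gurewitz \cite{ccg} introduced this \emph{secure group testing} problem and solved it for constant $k$. They give each item several candidate codewords, from which the mixer secretly picks one, and show that secrecy multiplies the required number of tests by $1/(1-\delta)$.

The standard regime of group testing, in which $k$ grows like $n^\theta$, has remained open. The authors of \cite{ccg} point out that their main bound ceases to be tight when $k$ grows faster than $\log n$. For $k=n^{1/4}$, it gives $O(\sqrt n\log n)$ tests, against a lower bound of order $n^{1/4}\log n$. They also have an efficient scheme for arbitrary $k$, which uses about $k\log n/(\frac12-\delta)$ tests. That scheme needs $\delta<\frac12$, and its guarantee is weak secrecy.

\subsection{Our proposed strategy: Shuffling the tests with recycled randomness}
Although the mixer cannot flip outcomes, it can reorder them, and it can insert tests whose outcomes it knows beforehand. A uniformly shuffled block of outcomes reveals only its Hamming weight. If that weight is concentrated, then a few inserted tests hide it as well. Two obstacles remain.
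\begin{itemize}
\item[(a)] Bob has to undo the shuffles, so he must learn the mixer's random bits. We test the items in batches, and let a random string select the codewords of all the items in a batch through a linear code. The codewords of the defective items then determine the string, although the mixer does not know which items these are.
\item[(b)] Uniform shuffles take about $\log k$ random bits per test, while a test can deliver at most one bit to Bob. We therefore reuse the delivered bits. If they accumulate faster than Eve gains information, then each new shuffle can be obtained by hashing all of them afresh.
\end{itemize}

\subsection{Main contribution}
Without secrecy, the capacity of non-adaptive group testing is \cite{cghl}
\begin{equation}\label{eq:C}
C(\theta):=\min\Big\{1,\ \frac{1-\theta}{\theta}\ln 2\Big\}
\end{equation}
bits per test. We prove that the secrecy capacity is $\min\{1-\delta,C(\theta)\}$. The product formula $(1-\delta)C(\theta)$, which the case of constant $k$ suggests, is thus too small whenever $\delta>0$ and $C(\theta)<1$.

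We also solve two extensions for all $\theta\in(0,1)$. With a shared key of rate $R_K$, the capacity is $\min\{1-\delta+R_K,C(\theta)\}$. With private feedback of rate $R_F>0$ from Bob to the mixer, it is $\min\{1-\delta+R_F,1\}$. In all three settings, every rate below capacity is achieved in polynomial time, with leakage $O(k^{-1/8}\log^2 n)$ bits under every distribution of $W$.

\subsection{Related work}
The closest works are \cite{ccg} and its sequel \cite{ccga}. The latter introduces private feedback and obtains the capacity $\min\{1-\delta+R_F,1\}$ for constant $k$ under weak secrecy. A footnote in \cite{ccg} suggests that many of its results could be extended to $k=o(n^{1/3})$, but this is not carried out there. We know of no matching bounds for any $\theta>0$ and $\delta>0$. We take from \cite{ccg} the use of several codewords per item, and from \cite{ccga} the idea of expanding one random string into dependent labels for all items.

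The notion of group testing capacity is from \cite{bja}. Formula \eqref{eq:C} is due to Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick \cite{cghl}, whose results we use as a black box. Our converse combines their lower bound with the entropy argument of \cite{ccg,ccga}; the new part of our work is achievability. For ordinary wiretap channels, the effects of a key and of private feedback were determined in \cite{kang} and \cite{afjk}.

Several of our tools are standard. Extracting randomness repeatedly from one string, against an observer with limited information, follows Nisan and Zuckerman \cite{nz}. Our hashing lemma is a variant of the privacy amplification bounds in \cite{bbcm,hayashi}, and we remove public randomness as in \cite{ahlswede,newman}. In the feedback scheme, we split the items into buckets and recognize a bucket with one defective by a constant-weight code. Devices of this kind appear in \cite{dm,saffron}.

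\subsection{Notation}
We write $[n]=\{1,\dots,n\}$. The logarithm $\log$ has base $2$, and $\ln$ has base $e$. For a binary string $x$, its length is $|x|$ and its Hamming weight is $\wt(x)$. Relative entropy is denoted by $D(\cdot\|\cdot)$. For a binary matrix $G$ and a set $S$ of its columns, $G(S)$ is the coordinatewise OR of those columns. We write $a_n\sim b_n$ when $a_n/b_n\to1$. Implied constants may depend on any fixed parameter, but never on $n$ or on the defective set.

\subsection{Organization}
Section~\ref{sec:model} defines the non-adaptive model and states its secrecy capacity. Section~\ref{sec:ext} does the same for the models with a key and with feedback. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:disc} discusses what remains open. Appendices~\ref{app:hash} and~\ref{app:inner} prove two auxiliary lemmas.

\section{The Secure Group Testing Model}\label{sec:model}
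Fix $\theta\in(0,1)$, and let
\[
k=\lceil n^\theta\rceil,\qquad L:=\log\binom nk\sim(1-\theta)k\log n .
\]
The defective set $W$ is a $k$-subset of $[n]$. As in \cite{ccg}, a \emph{non-adaptive scheme} with $T$ tests consists of a probability distribution on lists of $T$ pools (subsets of $[n]$) and a decoder $\psi$. The mixer draws a list from this distribution, independently of $W$. The distribution is public, but neither Bob nor Eve is told which list was drawn. The outcome $Y_t$ is $1$ if the $t$th pool meets $W$, and $0$ otherwise. Bob sees $Y=(Y_1,\dots,Y_T)$ and outputs $\widehat W=\psi(Y)$.

Eve sees the output $Z=(Z_1,\dots,Z_T)$ of a memoryless channel $V$ with input $Y$. We assume that $V$ has a finite output alphabet and is \emph{symmetric}, meaning that $V(z|1)=V(\sigma(z)|0)$ for some involution $\sigma$. Let $q=\frac12V(\cdot|0)+\frac12V(\cdot|1)$. The capacity of $V$ is
\[
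\delta:=D(V(\cdot|0)\|q)=D(V(\cdot|1)\|q),
\]
and we assume that $\delta<1$. The main example is the erasure channel that reveals each outcome with probability $\delta$.

A rate $R$ is \emph{achievable} if there is a sequence of schemes with $\liminf_{n} L/T\ge R$ that satisfies the reliability condition
\begin{equation}\label{eq:rel}
\max_w\Prb\{\widehat W\ne w\mid W=w\}\to0
\end{equation}
and the semantic security condition \cite{btv}
\begin{equation}\label{eq:sec}
\max_{P_W}I(W;Z)\to0 .
\end{equation}
The maxima are over all $k$-subsets and all distributions on $k$-subsets, respectively. The \emph{secrecy capacity} $C_s$ is the supremum of the achievable rates. We call a sequence of schemes \emph{efficient} if the mixer and Bob run in time polynomial in $n$, given a fixed public table of polynomial size.

The problem without an eavesdropper is settled by the following result. The threshold $m_{\mathrm{inf}}$ of \cite{cghl} satisfies $m_{\mathrm{inf}}\sim L/C(\theta)$.

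\begin{theorem}[\cite{cghl}, Theorems 1.1 and 1.2]\label{thm:known}
Let $\theta\in(0,1)$ and $\varepsilon>0$, and let $W$ be a uniformly random $\lceil n^\theta\rceil$-subset of $[n]$.
\begin{itemize}
\item[(a)] For all large $n$, every list of at most $(1-\varepsilon)L/C(\theta)$ pools, with every decoder, recovers $W$ with probability less than $\varepsilon$.
\item[(b)] There are a random list of at most $(1+\varepsilon)L/C(\theta)$ pools and a polynomial-time algorithm that, given the pools and the outcomes, recovers $W$ with probability $1-o(1)$.
\end{itemize}
\end{theorem}

Our first result gives the capacity in the presence of Eve.

\begin{theorem}\label{thm:main}
For every $\theta\in(0,1)$ and every symmetric channel $V$ of capacity $\delta<1$,
\[
C_s=\min\{1-\delta,\ C(\theta)\}.
\]
Every rate below $C_s$ is achieved by efficient schemes.
\end{theorem}
\begin{proof}
This is the case $R_K=0$ of Theorem~\ref{thm:key} below.
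\end{proof}

In terms of the number of tests, the threshold is
\[
\max\Big\{\frac{k\log(n/k)}{1-\delta},\ \frac{k\log k}{\ln2}\Big\}.
\]
If $\delta\le1-C(\theta)$, this equals the threshold without secrecy. For instance, when $k=\lceil n^{3/4}\rceil$, Eve may see $76\%$ of the outcomes at no first-order cost in tests.

\section{Secure Group Testing with a Shared Key or Private Feedback}\label{sec:ext}
In the \emph{shared key} model, the mixer and Bob both hold a uniform string $K$ of at most $R_KT$ bits, which is independent of $W$ and is not given to Eve. The pools may depend on $K$, and Bob outputs $\psi(Y,K)$. The tests are still non-adaptive. Let $C_s^{\mathrm{key}}(R_K)$ be the supremum of the rates achievable under \eqref{eq:rel} and \eqref{eq:sec}.

\begin{theorem}\label{thm:key}
For $\theta$ and $V$ as in Theorem~\ref{thm:main}, and every $R_K\ge0$,
\[
C_s^{\mathrm{key}}(R_K)=\min\{1-\delta+R_K,\ C(\theta)\}.
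\]
Every smaller rate is achieved by efficient schemes.
\end{theorem}
\begin{proof}
The two directions are proved in Sections~\ref{sec:ach} and~\ref{sec:conv}.
\end{proof}

In the \emph{private feedback} model of \cite{ccga}, there is no key. After each test, Bob may send the mixer a message that Eve does not see. The message may depend on the outcomes so far, on earlier messages, and on fresh randomness. The lengths of the messages are fixed in advance and total at most $R_FT$ bits. The mixer chooses each pool using the messages received so far and its own randomness. Bob outputs $\psi(Y,F)$, where $F$ is the list of all the messages. Let $C_s^{\mathrm{fb}}(R_F)$ be the corresponding capacity.

\begin{theorem}\label{thm:fb}
For $\theta$ and $V$ as in Theorem~\ref{thm:main}, and every $R_F>0$,
\[
C_s^{\mathrm{fb}}(R_F)=\min\{1-\delta+R_F,\ 1\}.
\]
Every smaller rate is achieved by efficient schemes.
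\end{theorem}
\begin{proof}
The two directions are proved in Sections~\ref{sec:ach} and~\ref{sec:conv}.
\end{proof}

For constant $k$, it is optimal to use the feedback link only to send a key \cite{ccga}. Theorems~\ref{thm:key} and~\ref{thm:fb} show that this fails whenever $C(\theta)<\min\{1-\delta+R_F,1\}$. They also show that, if $C(\theta)<1-\delta$, the capacity jumps at $R_F=0$: it is $C(\theta)$ without feedback, and at least $1-\delta$ for every $R_F>0$.

\section{Proofs of Theorem~\ref{thm:key} and Theorem~\ref{thm:fb}}\label{sec:proofs}

\subsection{Achievability part}\label{sec:ach}
We first describe a way of making a testing procedure secure, and then apply it to two procedures, one for each theorem. To begin with, we allow a public random seed, independent of $W$ and known to all three parties. It is removed in Section~\ref{sec:seed}. Throughout, $n$ is sufficiently large, and
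\begin{equation}\label{eq:par}
s=\lceil k/\log n\rceil,\qquad p=\lceil k^{7/8}\rceil,\qquad \ell=s+p,\qquad \tau=k^{3/4}.
\end{equation}
Note that $\ell\sim s$ and $\log(\ell!)=O(k)=o(L)$.

\subsubsection{Shuffling a testing procedure}\label{sec:shuffle}
A \emph{raw procedure} is a sequence of $c=O(\log^2n)$ \emph{chunks} of $s$ pools each, which may depend on a public seed $\Omega_0$. We write $y_g\in\{0,1\}^s$ for the outcome of chunk $g$.

The mixer holds a string $X$ of independent uniform bits, called the \emph{reservoir}, which is independent of $W$ and of the seed. The reservoir begins with two strings $K$ and $X_0$. The string $K$ is known to Bob and may be empty, and $X_0$ has length $r_0=O(L)$. Each chunk $g$ is assigned a prefix $U_g$ of $X$, of fixed length, that contains $K$ and $X_0$.

The \emph{shuffled scheme} runs as follows.
\begin{itemize}
\item \emph{Initial tests:} The mixer can produce a $0$ by testing the empty pool, and a $1$ by testing the pool $[n]$. We call these \emph{constant tests}. It starts with $r_0$ constant tests whose outcomes spell out $X_0$.
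\item \emph{Padding:} For each chunk $g$, it privately draws an independent $J_g$, uniform on $\{0,\dots,p\}$. It appends $J_g$ positive and $p-J_g$ negative constant tests to the chunk.
\item \emph{Shuffling:} It performs these $\ell$ tests in the order given by the permutation with lexicographic index
\begin{equation}\label{eq:hash}
h_g(U_g)=\sum_i e_{g,i}\,(U_g)_i \bmod \ell! .
\end{equation}
The coefficients $e_{g,i}$ are public, independent and uniform modulo $\ell!$.
\end{itemize}
Let $\Omega$ consist of $\Omega_0$ and all the coefficients. The scheme uses $T=r_0+c\ell=O(L)$ tests, of which $t_g=r_0+(g-1)\ell$ come before chunk $g$. If Bob knows $U_g$, then he can invert the permutation and read $y_g$ in polynomial time.

\begin{proposition}\label{prop:shuffle}
Suppose that the following conditions hold.
\begin{itemize}
\item[(C1)] Each $y_g$ is a function of $W$, $\Omega_0$, and the bits of $X$ outside $U_g$.
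\item[(C2)] There are deterministic numbers $\mu_g\in[0,s]$ such that, for all $g$ and $w$,
\[
\Prb\{|\wt(y_g)-\mu_g|>\tau\mid W=w\}\le1/n .
\]
\item[(C3)] There are constants $\delta'>\delta$ and $\gamma>0$ such that $|U_g|\ge\delta't_g+\gamma L$ for all $g$.
\end{itemize}
Then there is a distribution $Q$ such that the divergence $\Delta(w,\omega):=D(P_{Z|W=w,\Omega=\omega}\|Q)$ satisfies $\Delta(w,\omega)\le n$ for all $w$ and $\omega$, and
\[
\max_w\E\,\Delta(w,\Omega)=O(k^{-1/8}\log^2n).
\]
\end{proposition}

The proof uses the next lemma, which is proved in Appendix~\ref{app:hash}.

\begin{lemma}\label{lem:hash}
For every $\delta'>\delta$, there is an $\alpha\in(0,1]$, depending only on $V$ and $\delta'$, with the following property. Let $U$ be uniform on $\{0,1\}^d$. Let $Z'$ be the output of $t$ uses of $V$ whose input is an arbitrary fixed function of $U$. Let $h(u)=\sum_ie_iu_i\bmod M$, where the $e_i$ are independent, uniform modulo $M$, and independent of $(U,Z')$. Then
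\[
\E\,D\big(P_{h(U)|Z',h}\,\big\|\,\mathrm{Unif}(\mathbb Z_M)\big)\le\frac3\alpha\big(M2^{\delta't-d}\big)^{\alpha/2}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:shuffle}]
Let $I_g$ be the set of integers in $[\mu_g-\tau,\mu_g+\tau+p]\cap[0,\ell]$. Define a distribution $Q_g$ on $\{0,1\}^\ell$ by first choosing a weight, and then a uniform string of that weight. The weight is uniform on $I_g$ with probability $1-1/n$, and uniform on $\{0,\dots,\ell\}$ otherwise. Let $Q^Y$ be the product of the uniform distribution on $\{0,1\}^{r_0}$ and $Q_1,\dots,Q_c$. Let $Q$ be the output distribution of Eve's channel under the input $Q^Y$.

Every string has $Q^Y$-probability at least $2^{-T}(n(\ell+1))^{-c}$. By data processing,
\[
\Delta(w,\omega)\le T+c\log(n(\ell+1))\le n .
\]

Now fix $W=w$. Let $Y^{(g)}\in\{0,1\}^\ell$ be the outcome of chunk $g$ after padding and shuffling. Let $Z^{<g}$ be Eve's first $t_g$ symbols, and put
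\[
\Xi_g=\big(\Omega,\ \text{the bits of $X$ outside $U_g$},\ J_1,\dots,J_{g-1},\ Z^{<g}\big).
\]
Expand $\Delta(w,\Omega)$ by the chain rule. The initial tests contribute zero, since $X_0$ is uniform. For chunk $g$, refining the conditioning from $(\Omega,Z^{<g})$ to $\Xi_g$ can only increase the expected divergence, by convexity. Data processing then gives
\begin{equation}\label{eq:chain}
\E\,\Delta(w,\Omega)\le\sum_{g=1}^c\E\,D(P_{Y^{(g)}|\Xi_g}\|Q_g).
\end{equation}

Given $\Xi_g$, the string $y_g$ is fixed by (C1), and $J_g$ is uniform and independent of $h_g(U_g)$. Let $P_g^\circ$ be the conditional distribution that $Y^{(g)}$ would have if the permutation were exactly uniform. Then
\begin{align}
D(P_{Y^{(g)}|\Xi_g}\|Q_g)
&\le D(P_{Y^{(g)}|\Xi_g}\|P_g^\circ)+\log\max_y\frac{P_g^\circ(y)}{Q_g(y)}\notag\\
&\le D\big(P_{h_g(U_g)|\Xi_g}\|\mathrm{Unif}(\mathbb Z_{\ell!})\big)+\log\max_y\frac{P_g^\circ(y)}{Q_g(y)}.\label{eq:two}
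\end{align}

To bound the first term, fix every component of $\Xi_g$ except $h_g$ and $Z^{<g}$. Then $U_g$ is still uniform, the first $t_g$ outcomes are a function of $U_g$, and $h_g$ is independent of $(U_g,Z^{<g})$. By Lemma~\ref{lem:hash} and (C3), the first term has expectation at most
\[
\frac3\alpha\big(\ell!\,2^{-\gamma L}\big)^{\alpha/2}\le\frac1n .
\]

For the second term, note that both $P_g^\circ$ and $Q_g$ are uniform on the strings of each weight. Under $P_g^\circ$, the weight is uniform on $\{\wt(y_g),\dots,\wt(y_g)+p\}$. The ratio in \eqref{eq:two} is always at most $n(\ell+1)$. If $|\wt(y_g)-\mu_g|\le\tau$, then this set of weights lies in $I_g$, and the ratio is at most
\[
\frac{p+2\tau+1}{(p+1)(1-1/n)}=1+O(k^{-1/8}).
\]
By (C2), the second term has expectation $O(k^{-1/8})+O(n^{-1}\log n)=O(k^{-1/8})$. Summing over the $O(\log^2n)$ chunks in \eqref{eq:chain} finishes the proof.
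\end{proof}

\subsubsection{Removing the public seed}\label{sec:seed}
Suppose that a shuffled scheme satisfies (C1)--(C3). Let $\eta(w,\omega)$ be Bob's error probability given $W=w$ and $\Omega=\omega$, and suppose also that
\begin{equation}\label{eq:avgrel}
\max_w\E\,\eta(w,\Omega)\to0 .
\end{equation}
Draw $\Lambda=2^{\lceil6\log n\rceil}$ independent seeds $\omega_1,\dots,\omega_\Lambda$. Both $\eta$ and $\Delta$ take values in $[0,n]$. By Hoeffding's inequality, for a fixed $w$, the average of either one over these seeds exceeds its expectation by more than $1/n$ with probability at most $e^{-2\Lambda/n^4}\le e^{-2n^2}$. There are at most $2^n$ sets $w$. We can therefore fix a list of seeds for which this happens for no $w$, and put it in the public table.

The mixer now picks a uniform index $A\in[\Lambda]$, announces it by $\log\Lambda=o(L)$ constant tests, and runs the shuffled scheme with seed $\omega_A$. The new scheme satisfies \eqref{eq:rel}. Eve's view of the announcement is a noisy function of $A$, and $A$ is independent of $W$. Hence, for every distribution of $W$, the information that she obtains is at most
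\[
I(W;Z\mid A)\le\max_w\frac1\Lambda\sum_{j=1}^\Lambda\Delta(w,\omega_j)=O(k^{-1/8}\log^2n).
\]
This proves \eqref{eq:sec}. Efficiency and the asymptotic rate are unaffected.

It remains to construct raw procedures of the required rates that satisfy (C1)--(C3) and \eqref{eq:avgrel}. We will verify (C2) using the following standard fact.

\begin{lemma}\label{lem:azuma}
Let $S$ be a uniformly random $j$-subset of a finite set. Suppose that $\Phi(S)$ changes by at most $d$ when one element of $S$ is exchanged for another. Then
\[
\Prb\{|\Phi(S)-\E\Phi(S)|\ge x\}\le2\exp\big(-x^2/(2jd^2)\big)\qquad\text{for all }x>0.
\]
\end{lemma}
\begin{proof}
Reveal the elements of $S$ in random order. Two possible values of the next element can be coupled, by transposing them, so that the final sets differ by at most one exchange. The Doob martingale thus has increments bounded by $d$, and Azuma's inequality applies.
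\end{proof}

\subsubsection{A non-adaptive procedure for Theorem~\ref{thm:key}}
We need a version of Theorem~\ref{thm:known}(b) in which the columns are sparse and only an upper bound on the number of defectives is known. It is proved in Appendix~\ref{app:inner}.

\begin{lemma}\label{lem:inner}
Let $\vartheta\in(0,1)$ satisfy $C(\vartheta)=1$, and let $\varepsilon>0$. For every large integer $\kappa$, there is a binary matrix $\Gamma$ with the following properties.
\begin{itemize}
\item[(a)] It has at most $(1+\varepsilon)(\frac1\vartheta-1)\kappa\log\kappa$ rows. It has at least $\kappa^{1/\vartheta}$ and at most $O(\kappa^{1/\vartheta})$ columns, each of weight $O(\log^3\kappa)$.
\item[(b)] Let $\mc U$ be a set of size at most $\kappa^{1/\vartheta}$, and let $\varphi$ be a uniformly random injection of $\mc U$ into the columns. A randomized polynomial-time decoder, given $\varphi$ and $\Gamma(\varphi(S))$, returns $S$ with probability $1-o(1)$, uniformly over all fixed $S\subseteq\mc U$ with $|S|\le\kappa$.
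\end{itemize}
\end{lemma}

Let $0<R<\rho<\min\{1-\delta+R_K,C(\theta)\}$, so that in particular $\rho<1$. Define $\vartheta$ by
\[
\frac1\vartheta-1=\frac{1-\theta}{\theta\rho}.
\]
Since $\rho<\frac{1-\theta}{\theta}\ln2$, we have $C(\vartheta)=1$. Choose $\delta'$ with $\delta<\delta'<\min\{1,1-\rho+R_K\}$. Then choose $\varepsilon>0$ small enough and an integer $B\ge2$ large enough that
\begin{equation}\label{eq:choice}
\frac{1-\rho}{1+\varepsilon}+R_K>\delta'
\qquad\text{and}\qquad
\frac{\rho}{1+\varepsilon}\cdot\frac{B}{B+2/(1-\delta')}>R .
\end{equation}

Put $k_-=\lfloor k/B-k^{2/3}\rfloor$ and $k_+=\lceil k/B+k^{2/3}\rceil$. Take $\Gamma$ from Lemma~\ref{lem:inner} with $\kappa=k_+$. We have $(\frac1\vartheta-1)k_+\log k_+\sim L/(\rho B)$. After appending zero rows, we may thus assume that the number $m$ of rows is a multiple of $s$, and that
\[
m':=\frac{m\ell}{s}\sim m\sim\frac{(1+\varepsilon)L}{\rho B}.
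\]
Finally, put
\[
f=\big\lfloor\log(k_+^{1/\vartheta}/n)\big\rfloor,\qquad r=k_-f-k,\qquad r_0=\Big\lceil\frac{2m'}{1-\delta'}\Big\rceil .
\]
Because $\theta/\vartheta-1=(1-\theta)(1-\rho)/\rho>0$, we have
\begin{equation}\label{eq:r}
r\sim\frac{(1-\rho)L}{\rho B},\qquad\text{and hence}\qquad \frac r{m'}\to\frac{1-\rho}{1+\varepsilon}.
\end{equation}

The raw procedure is as follows.
\begin{itemize}
\item \emph{Seed:} Each item is placed in one of $B$ batches, uniformly at random. Each item $i$ receives a uniformly random matrix $M_i\in\mathbb F_2^{f\times r}$. The set $\mc U=[n]\times\mathbb F_2^f$ of labelled items, which has size at most $k_+^{1/\vartheta}$, is mapped into the columns of $\Gamma$ by a uniformly random injection $\varphi$. These choices are all independent. Together with the random choices of the decoder in Lemma~\ref{lem:inner}, they form $\Omega_0$.
\item \emph{Reservoir:} We take $X=(K,X_0,X_1,\dots,X_B)$. Here $K$ is the shared key, of length $\lfloor R_KT\rfloor$, and $|X_b|=r$ for $b\in[B]$.
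\item \emph{Pools:} For $b=1,\dots,B$ in turn, we form $m$ pools from the items of batch $b$. Item $i$ joins the pools specified by the column $\varphi(i,M_iX_b)$. These pools are cut into $m/s=O(\log^2n)$ chunks, each of which is assigned the prefix $U_g=(K,X_0,\dots,X_{b-1})$.
\end{itemize}
The raw outcome of batch $b$ is $\Gamma(\varphi(S_b))$, where
\[
S_b=\{(i,M_iX_b): i\in W,\ i\text{ is in batch }b\}.
\]
No pool depends on an outcome, so the shuffled scheme is non-adaptive. It uses $T=r_0+Bm'$ tests, and $\lim L/T>R$ by \eqref{eq:choice}.

\emph{Decoding.} Bob holds $K$ and reads $X_0$. Once he knows $X_1,\dots,X_{b-1}$, he unshuffles batch $b$ and uses Lemma~\ref{lem:inner} to find $S_b$. This gives him the defective items of the batch. Their labels give him $|S_b|f$ linear equations, which he solves for $X_b$. All these steps take polynomial time.

Fix $W=w$. By Hoeffding's inequality,
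\begin{equation}\label{eq:size}
\Prb\{|S_b|\notin[k_-,k_+]\}\le2e^{-2k^{1/3}}.
\end{equation}
The set $S_b$ is independent of $\varphi$ and of the decoder's random choices. So, if its size lies in $[k_-,k_+]$, it is recovered with probability $1-o(1)$. Given such a division into batches, the linear system has a uniformly random coefficient matrix with at least $k_-f$ rows. Its kernel is nontrivial with probability at most $2^{r-k_-f}=2^{-k}$. A union bound over the $B$ batches proves \eqref{eq:avgrel}.

\emph{Condition (C1).} The raw outcome of batch $b$ is determined by $W$, $\Omega_0$ and $X_b$, and $X_b$ lies outside the prefix assigned to that batch.

\emph{Condition (C2).} Let $d=O(\log^3n)$ be a positive bound on the column weights of $\Gamma$. For a set $S$ of columns, let $\Phi_g(S)$ be the weight of $\Gamma(S)$ on the rows belonging to chunk $g$. Adding, removing or exchanging one column changes $\Phi_g$ by at most $d$. Let $\mu_g$ be the mean of $\Phi_g$ on a uniformly random $k_+$-set.

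Given $S_b$ of size $j\in[k_-,k_+]$, the set $\varphi(S_b)$ is a uniformly random $j$-set. The mean of $\Phi_g$ on such a set is within $d(k_+-k_-)$ of $\mu_g$. By Lemma~\ref{lem:azuma}, $\Phi_g$ is within $dk^{2/3}$ of that mean, except with probability at most $2e^{-k^{1/3}/2}$. Since $d(k_+-k_-)+dk^{2/3}=o(\tau)$, this and \eqref{eq:size} give (C2).

\emph{Condition (C3).} A chunk $g$ of batch $b$ has $t_g\le r_0+bm'$. Also, $|K|\ge R_K(b-1)m'-1$. Therefore
\begin{align*}
|U_g|-\delta't_g
&\ge|K|+r_0+(b-1)r-\delta'(r_0+bm')\\
&\ge(1-\delta')r_0-\delta'm'+(b-1)\big(r+(R_K-\delta')m'\big)-1\\
&\ge m'-1 .
\end{align*}
The last step uses $(1-\delta')r_0\ge2m'$ and $r+(R_K-\delta')m'\ge0$; the latter follows from \eqref{eq:choice} and \eqref{eq:r}. As $m'$ is of order $L$, (C3) holds. This proves achievability in Theorem~\ref{thm:key}.

\subsubsection{A procedure with little feedback for Theorem~\ref{thm:fb}}
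We construct a raw procedure with $(1+o(1))L$ tests that needs only $o(L)$ bits of feedback. The rest of the feedback can then carry a key.

Let $a=\lceil\log\log n\rceil$. Let $u$ be the least even integer with $\binom u{u/2}\ge n/(ak)$, so that $ku\sim L$. A \emph{cell} is a pair consisting of a \emph{bucket} in $[ak]$ and a \emph{word} in $\{0,1\}^u$ of weight $u/2$. By the minimality of $u$, there are between $n$ and $4n$ cells. The seed $\Omega_0$ is a uniformly random injection of the items into the cells. Thus, whatever $W$ is, the set $S$ of defective cells is a uniformly random $k$-set of cells.

The procedure has three stages.
\begin{itemize}
\item \emph{Stage 1:} Each bucket is tested as one pool. Bob feeds back the $ak$ outcomes.
\item \emph{Stage 2:} There are $k$ slots of $u$ pools each. The $j$th positive bucket is assigned to slot $j$, and unused slots consist of empty pools. The $v$th pool of a slot contains the items of its bucket whose word has a $1$ in position $v$. If the bucket has one defective, then the outcome is its word, which identifies it. Otherwise the outcome has weight greater than $u/2$, and we call the bucket \emph{crowded}. Bob feeds back $k$ bits indicating the crowded slots.
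\item \emph{Stage 3:} There are $\lceil2\log n\rceil$ rounds. In each round, a fixed function maps the cells to $\lceil2k/\sqrt a\rceil$ pools, and only the items of crowded buckets take part. Among these items, Bob declares defective those that belong to no negative pool.
\end{itemize}
Each stage is completed with empty pools to a multiple of $s$ and cut into chunks. Stages 1 and 3 use $o(L)$ pools, so $c\ell\sim ku\sim L$.

\emph{Decoding.} Only Stage 3 can cause an error. Two distinct random cells share a bucket with probability at most $1/(ak)$. The expected number of defective cells in crowded buckets is therefore at most $k/a$. By Markov's inequality, that number is at most $k/\sqrt a$ with probability $1-o(1)$.

Suppose that this is so, and that the functions in Stage 3 are chosen independently and uniformly at random. In each round, a given non-defective cell is mapped to a pool with no participating defective with probability at least $1/2$. The probability that some non-defective cell misses this event in every round is at most $4n\cdot n^{-2}$. By averaging, we can fix the functions so that this failure has probability $o(1)$ over the choice of $S$.

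\emph{Key and rate.} Let $0<R<\rho<\min\{1-\delta+R_F,1\}$. Put $T=\lceil L/\rho\rceil$ and $r_0=T-c\ell$, which is positive for large $n$. After the first constant test, Bob feeds back a uniform string $K$ of length $\lfloor R_FT\rfloor-(a+1)k$. This length is positive for large $n$ because $R_F>0$, and the total feedback is at most $R_FT$ bits.

We take $U_g=X=(K,X_0)$ for every chunk. Bob knows $X$, so he always recovers the raw outcomes and can send the feedback required by each stage. Hence \eqref{eq:avgrel} holds. The scheme is efficient, and its rate tends to $\rho$.

\emph{Condition (C1).} Every raw outcome is a function of $S$, and hence of $W$ and $\Omega_0$.

\emph{Condition (C2).} The raw outcomes are defined for every set of at most $k$ defective cells. Consider adding one cell to a set of size $k-1$.

In Stage 1, at most one outcome changes. In Stage 2, either the outcome of one slot changes, or a block of $u$ outcomes is inserted and a final block of $u$ zeros is dropped. In both cases, the weight of each prefix of the Stage 2 outcome changes by at most $u$, so the weight of a chunk changes by at most $2u$. In Stage 3, at most two defective cells begin to take part, so at most $2\lceil2\log n\rceil$ outcomes change.

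Exchanging one cell of $S$ thus changes each $\wt(y_g)$ by $O(\log n)$. With $\mu_g=\E\wt(y_g)$, which does not depend on $W$, Lemma~\ref{lem:azuma} bounds the probability in (C2) by $2\exp(-k^{1/2}/O(\log^2n))\le1/n$.

\emph{Condition (C3).} We have $t_g\le T$ and
\[
|U_g|=|K|+r_0=(1+R_F-\rho-o(1))T .
\]
Since $1+R_F-\rho>\delta$, condition (C3) holds for any $\delta'$ strictly between these two numbers. This proves achievability in Theorem~\ref{thm:fb}.

\subsection{Converse part}\label{sec:conv}
Let $R>0$ be achievable, so that $T=O(L)$. We take $W$ to be uniform, and use only that the average error probability vanishes and that $I(W;Z)=o(T)$. The bounds below therefore also hold under weak secrecy.

\subsubsection{The bound imposed by secrecy}
We follow \cite{ccg,ccga}. Let $\Sigma$ denote the key $K$ or the feedback $F$, according to the model, and let $R_\Sigma$ be the corresponding rate. Then $H(\Sigma)\le R_\Sigma T$, and Fano's inequality gives $H(W|Y,\Sigma)=o(L)$.

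The entropy $H(Y_t|Z_t)$ is concave in the distribution of $Y_t$. By the symmetry of $V$, it is unchanged when the two input probabilities are swapped. It is therefore largest for the uniform input, where it equals $1-\delta$. Consequently,
\begin{align*}
L&=I(W;Z)+H(W|Z)\\
&\le I(W;Z)+H(Y|Z)+H(\Sigma)+H(W|Y,\Sigma)\\
&\le\sum_{t=1}^TH(Y_t|Z_t)+R_\Sigma T+o(L)\\
&\le(1-\delta+R_\Sigma)T+o(L).
\end{align*}
Thus $R\le1-\delta+R_\Sigma$.

\subsubsection{The bounds imposed by reliability}
Reveal to Bob all the randomness used by the scheme, including any key. This randomness is independent of $W$.

In the shared key model, each value of the randomness gives a fixed list of pools and a fixed decoder. If $R>C(\theta)$, then $T\le(1-\varepsilon)L/C(\theta)$ for some $\varepsilon\in(0,\frac12)$ and all large $n$. By Theorem~\ref{thm:known}(a), Bob then succeeds with probability less than $\varepsilon$, a contradiction. So $R\le C(\theta)$.

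In the feedback model, once the randomness is fixed, $F$ is a function of $Y$, and so is Bob's output. His success probability is thus at most $2^{T-L}$, which forces $R\le1$.

This completes the proofs of Theorems~\ref{thm:key} and~\ref{thm:fb}. \hfill$\square$

\section{Discussion}\label{sec:disc}
When $C(\theta)<1$, non-adaptive recovery needs more tests than the $L$ bits that describe $W$. Our construction uses the surplus to deliver random bits to Bob, and these bits protect later tests. This is why the secrecy capacity is the minimum of $1-\delta$ and $C(\theta)$, and not their product.

The results are asymptotic, and we have not tried to optimize the schemes for practical sizes. The degree of the polynomial running time of the non-adaptive scheme depends on $\theta$ and on the rate. The schemes also use the full freedom of the model: some pools contain every item, and the mixer's choices for different items are dependent. We do not know whether the same rates can be achieved with strong secrecy when each item chooses its codeword independently, as in the construction of \cite{ccg}.

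Three further cases are not covered here. For an asymmetric eavesdropper channel, it may pay to bias the outcomes, and our two bounds need not meet. An eavesdropper who chooses which tests to read could read all of $X_0$, so a different way of starting the reservoir would be needed. Finally, if Bob's own outcomes are noisy, the reservoir would have to be protected against errors as well.

\appendices
\section{Proof of Lemma~\ref{lem:hash}}\label{app:hash}
The R\'enyi divergence of order $1+\alpha$ between $V(\cdot|y)$ and $q$ tends to $\delta$ as $\alpha\to0$. We can therefore fix $\alpha\in(0,1]$ such that
\begin{equation}\label{eq:renyi}
\sum_zV(z|y)\Big(\frac{V(z|y)}{q(z)}\Big)^\alpha\le2^{\alpha\delta'},\qquad y\in\{0,1\}.
\end{equation}
If $u\ne u'$, then some $e_i$ appears in $h(u)-h(u')$ with coefficient $\pm1$. Hence $\Prb\{h(u)=h(u')\}=1/M$. Applying Jensen's inequality to the average over $h$, we obtain
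\begin{align}
\E\,D\big(P_{h(U)|Z',h}\|\mathrm{Unif}(\mathbb Z_M)\big)
&=\E\log\Big(M\sum_{u':\,h(u')=h(U)}P(u'|Z')\Big)\notag\\
&\le\E\log\big(1+MP(U|Z')\big)\notag\\
&\le\frac3\alpha\,M^{\alpha/2}\,\E\big[P(U|Z')^{\alpha/2}\big].\label{eq:pa}
\end{align}
The last step uses $\ln(1+x)\le x^\beta/\beta$ with $\beta=\alpha/2$, and $2\log e<3$.

Let $q^t$ be the $t$-fold product of $q$. By Bayes' rule,
\[
P(U|Z')=2^{-d}\cdot\frac{P(Z'|U)}{q^t(Z')}\cdot\frac{q^t(Z')}{P(Z')}.
\]
The first ratio has $\alpha$th moment at most $2^{\alpha\delta't}$, by \eqref{eq:renyi} and memorylessness. The second ratio has mean at most $1$, so its $\alpha$th moment is also at most $1$. The Cauchy--Schwarz inequality now gives
\[
\E\big[P(U|Z')^{\alpha/2}\big]\le2^{(\delta't-d)\alpha/2}.
\]
Substituting this in \eqref{eq:pa} proves the lemma. \hfill$\square$

\section{Proof of Lemma~\ref{lem:inner}}\label{app:inner}
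\subsection{The matrix}
Choose $\xi>0$ with $(1+\xi)^2<1+\varepsilon$. Put $N=\lceil((1+\xi)\kappa)^{1/\vartheta}\rceil$ and $\kappa'=\lceil N^\vartheta\rceil$. Then $\kappa'\ge(1+\xi)\kappa$ and $\kappa'\sim(1+\xi)\kappa$.

Apply Theorem~\ref{thm:known}(b) with $N$ items and exponent $\vartheta$, and fix its randomness by averaging. We obtain a matrix $G$ with $N$ columns, and a polynomial-time algorithm $\mc A$ such that $\mc A(G(S^*))=S^*$ for all but an $o(1)$ fraction of the $\kappa'$-sets $S^*$. Since $C(\vartheta)=1$, the number of rows is at most
\[
(1+\xi)\log\binom N{\kappa'}\sim(1+\xi)^2\Big(\frac1\vartheta-1\Big)\kappa\log\kappa .
\]

Call a row \emph{large} if it has more than $4(N/\kappa')\ln N$ ones. Let $G'$ be obtained from $G$ by setting the large rows to zero. It has $O(N\log^2N)$ ones. Call a column \emph{heavy} if its weight in $G'$ exceeds $\log^3N$, and \emph{light} otherwise. There are $O(N/\log N)$ heavy columns.

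Let $\Gamma$ consist of the light columns of $G'$. Their number is $(1-o(1))N\ge\kappa^{1/\vartheta}+\kappa'$. This proves part (a).

\subsection{Good sets}
Call a $\kappa'$-set $S^*\subseteq[N]$ \emph{good} if
\begin{itemize}
\item[(i)] $\mc A(G(S^*))=S^*$;
\item[(ii)] $G(S^*)$ equals $1$ on every large row; and
\item[(iii)] no set of fewer than $\kappa'$ columns has the same outcome as $S^*$ under $G'$.
\end{itemize}
Condition (i) fails for an $o(1)$ fraction of the sets. A random $\kappa'$-set misses a given large row with probability at most $N^{-4}$, so the same is true of (ii). A set satisfying (i) and (ii) is determined by its outcome under $G'$. Hence the number of such sets that violate (iii) is at most $\sum_{i<\kappa'}\binom Ni$. This is $o\big(\binom N{\kappa'}\big)$, because $\kappa'=o(N)$. Thus all but an $o(1)$ fraction of the $\kappa'$-sets are good.

\subsection{The decoder}
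The decoder brings the unknown set up to size $\kappa'$ by adding columns of its own. It draws an independent uniform $\kappa'$-subset of $[N]$, and lets $E$ be the set of heavy columns in it. Since $\E|E|=o(\kappa)$, we have $|E|\le\kappa'-\kappa$ with probability $1-o(1)$. If this fails, the decoder gives up. It also draws distinct light columns $v_1,\dots,v_{\kappa'}$ uniformly from outside $\varphi(\mc U)$. For $0\le j\le\kappa$, put
\[
A_j=E\cup\{v_1,\dots,v_{\kappa'-|E|-j}\}.
\]

Let $y=\Gamma(\varphi(S))$ be the observed outcome. For $j=0,1,\dots,\kappa$ in turn, the decoder forms $y\vee G'(A_j)$, sets the entries of the large rows to $1$, and runs $\mc A$ within its polynomial time bound. It accepts if the result has the form $\varphi(S')\cup A_j$, where $S'\subseteq\mc U$, $|S'|=j$ and $\Gamma(\varphi(S'))=y$. It outputs the first accepted set $S'$.

Let $j_0=|S|$ and $S^*=\varphi(S)\cup A_{j_0}$. Given any $E$ with $|E|\le\kappa'-\kappa$, the light part of $S^*$ is a uniformly random set of $\kappa'-|E|$ light columns. So $S^*$ is distributed as a uniform $\kappa'$-set conditioned on an event of probability $1-o(1)$. It is therefore good with probability $1-o(1)$, uniformly in $S$.

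Suppose that $S^*$ is good. By (i) and (ii), step $j_0$ accepts $S$. If an earlier step accepted a set $S'$, then $\varphi(S')\cup A_{j_0}$ would have fewer than $\kappa'$ elements and the same outcome under $G'$ as $S^*$. This contradicts (iii). Hence the decoder outputs $S$, which proves part (b). \hfill$\square$

\end{document}
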